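\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\on}{\operatorname}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ord}{\on{ord}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Cf}{C_{\on{flex}}}

\title{Orbit Classes of Plane Curves from Boundary Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Patel and Tseng found the equivariant orbit classes of plane
quartics, and the effect of nodes and cusps on the orbit class in every
degree. Their proofs rest on the degree formulas of Aluffi and Faber and
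on Kazarian's Thom polynomials. We give a direct proof which uses neither,
based on two linear equivalences on a compactification of $PGL_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a $3$-dimensional complex vector space, and let $C\subset\P V$
be the curve cut out by a form $F\in\on{Sym}^dV^\vee$. The closure
$\Orb(C)$ of the $GL(V)$-orbit of $F$ has an equivariant class, which is a
polynomial in the Chern classes $c_1,c_2,c_3$ of $V$. Following
\cite{LPT}, we put
\[\p_C=\#\Aut(C)\cdot[\Orb(C)]_{GL(V)}\]
if the stabilizer $\Aut(C)\subset PGL(V)$ is finite, and $\p_C=0$
otherwise. One specialization of $\p_C$ is the {\sl predegree}, the degree
of the orbit closure multiplied by $\#\Aut(C)$.

Lee, Patel and Tseng \cite{LPT} compute $\p_C$ by degenerating $C$ and
exhibiting orbits in the limit of $\Orb(C)$. To see that no component has
been missed, they add up predegrees taken from \cite{AF93,AF00}.

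Here we keep $C$ fixed. The determinant has no zeros on the group, so its
divisor expresses $c_1\p_C$ in terms of the {\sl boundary} of the orbit.
For a general quartic only the flexes contribute, and each contributes a
class which takes a few lines to compute. The relation
$\p_C=8\p_{C_{A_6}}$ of \cite{LPT} then has a simple explanation:
{\sl a general quartic has $24$ flexes, and $C_{A_6}$ has $3$.}

\subsection{Summary of results}

The {\sl contact} of a smooth branch is its intersection multiplicity with
its tangent line. A smooth point is an {\sl ordinary flex} if its contact
is $3$, and a {\sl hyperflex} if its contact is larger. A node is
{\sl ordinary} if both branches have contact $2$. A {\sl cusp} is a
singularity of type $y^2=x^3$. For $d\geq4$ we use the following curves.
\begin{itemize}
\item $C_{BN}$ is a nodal cubic plus $d-3$ times a tangent line at the
node. For $d=4$ it is also called $C_{D_6}$.
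\item $C_{AN}$ is a nodal cubic plus $d-3$ times a flex line.
\item $\Cf$ is a smooth cubic plus $d-3$ times a flex line.
\item $C_{E_6}$ is the curve $z^{d-4}(yz^3+x^4+x^2z^2)=0$.
\end{itemize}

\begin{thm}\label{thm:all}
Let $d\geq4$. All smooth curves of degree $d$ without hyperflexes have the
same class $\p_{\on{gen}}$. Let $C$ be a curve of degree $d$ whose only
singularities are $\delta$ ordinary nodes and $\kappa$ cusps, and which
has $n$ hyperflexes, all of contact $4$. Then
\[\p_C=\p_{\on{gen}}-2\delta\,\p_{C_{BN}}-\kappa\,\p_{\Cf}
-n\,\p_{C_{E_6}}.\]
Moreover $\p_{\Cf}=\p_{C_{AN}}+2\p_{C_{BN}}$, whatever the $j$-invariant
of the cubic.
\end{thm}

The case $n=0$ is the theorem on nodes and cusps in \cite[\S5]{LPT}. The
hyperflex term is obtained in \cite[\S7]{LPT} for smooth quartics.

\subsection{The classes of plane quartics}

\begin{thm}\label{thm:quartic}
For $d=4$ the classes $\p_C$ are those of Figure~\ref{table}. In
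particular, every smooth quartic $C$ with $n$ hyperflexes satisfies
\[\p_C=8\p_{C_{A_6}}-n\,\p_{C_{E_6}}.\]
\end{thm}

\begin{figure}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{5.3cm}|l}
Quartic $C$ & $\p_C$\\\hline
$C_{A_6}:\ (x^2+yz)^2+xz^3=0$ &
$336(2c_1^3+c_1c_2+c_3)(9c_1^3+12c_1c_2-11c_3)$\\
$C_{E_6}$ & $96(2c_1^3+c_1c_2+c_3)(9c_1^3-6c_1c_2+7c_3)$\\
$\Cf$ & $2304(2c_1^3+c_1c_2+c_3)(3c_1^3+4c_1c_2-7c_3)$\\
$C_{D_6}$ &
$192(18c_1^6+33c_1^4c_2+12c_1^2c_2^2-85c_1^3c_3-11c_1c_2c_3-7c_3^2)$\\
$C_{AN}$ &
$384(18c_1^6+33c_1^4c_2+12c_1^2c_2^2+19c_1^3c_3-7c_1c_2c_3-35c_3^2)$\\
$\delta$ ordinary nodes, $\kappa$ cusps, $n$ hyperflexes &
$8\p_{C_{A_6}}-2\delta\p_{C_{D_6}}-\kappa\p_{\Cf}-n\p_{C_{E_6}}$\\
$Q$: four general lines &
$384(18c_1^6+33c_1^4c_2+12c_1^2c_2^2+131c_1^3c_3+153c_1c_2c_3-147c_3^2)$\\
$C_{D_4}$: general, with a triple point & $\frac14(8\p_{C_{A_6}}-\p_Q)$\\
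Conic and two general lines & $\p_Q+2\p_{C_{D_4}}-4\p_{C_{D_6}}$\\
Smooth cubic and a general line & $\p_Q+3\p_{C_{D_4}}-3\p_{C_{D_6}}$
\end{tabular}
\caption{Orbit classes in degree $4$.}\label{table}
\end{figure}

In the last two rows, the terms in $\p_{C_{D_6}}$ are absent from the
table in the arXiv text of \cite{LPT}. Remark~\ref{rmk:check} gives an
independent check of the correction. Our equation for $C_{A_6}$ is the one
which arises from the double conic in \cite[\S7]{LPT}.

Integrating $8\p_{C_{A_6}}$ over $\mathbb{G}(2,4)$, with $V$ the
tautological bundle, gives the number $2688\cdot190=510720$ of plane
sections of a quartic threefold found in \cite{LPT}.

\subsection{Related work}

The geometry of the boundary is due to Aluffi and Faber, who trace the
study of limits of translates back to Ghizzetti. The compactification we
use is theirs. Lemma~\ref{lem:limits} is a coarse form of their
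classification \cite{AF10}. We prove it in full, borrowing their
triangular form for arcs, their use of Puiseux branches, and their
observation that limits which are cones come from singular matrices.
Equation \eqref{eq:I} is an equivariant counterpart of
\cite[Proposition~1.1]{AF00}. The charts in Lemma~\ref{lem:full} are
elementary embeddings in the sense of Luna and Vust \cite{LV}. Relations
coming from semi-invariant functions are standard in equivariant
intersection theory \cite{Br}. Section~\ref{sec:special} uses the method
of resolution and integration, as in \cite{FNR06,LPT}.

The simplification comes from two further steps. For quartics, the
determinant relation \eqref{eq:II} removes every global term. In arbitrary
degree, we never evaluate the terms of \eqref{eq:I}; we cancel them
against the same terms for model curves. As a result we need no
degeneration of $C$, no resolution of the orbit closure, no predegree
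formula and no Thom polynomial.

Orbit classes have since been computed for general cubic surfaces by test
families \cite{DPT}, and for representations of $GL_2$ by weighted
blow-ups \cite{De}.

\subsection{Assumptions and scope}

We work over $\C$. We assume basic equivariant intersection theory
\cite{EG}, Zariski's main theorem, Puiseux's theorem, Pl\"ucker's count of
flexes and the classical geometry of plane cubics. Our subject is the
classes $\p_C$. We do not revisit the descriptions of flat limits in
\cite{LPT}, the splitting of lines in degree $d>4$, or the appendices.

\section{Preliminaries: the boundary of an orbit}

\subsection{Conventions}

Put $W=\on{Sym}^dV^\vee$, $N=\dim W$ and $G=PGL(V)$. The coordinates
$x,y,z\in V^\vee$ have torus weights $u,v,w$, whose elementary symmetric
functions are $e_i=(-1)^ic_i$. The polynomials of Figure~\ref{table} have
even degree, so they read the same in the $e_i$ as in the $c_i$.

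The group $GL(V)$ acts on $W$ and on $\on{End}(V)$ by pre-composition. Let
$h$ and $H$ be the equivariant hyperplane classes of the spaces of lines
$\P\on{End}(V)$ and $\P W$. They satisfy
\begin{equation}\label{eq:leray}
(h^3+e_1h^2+e_2h+e_3)^3=0,\qquad H^N+c_1(W)H^{N-1}+\dots+c_N(W)=0.
\end{equation}
Given an equivariant class $\alpha$ on a variety proper over $\P W$, push
it forward to $\P W$, write the result as a polynomial of degree $<N$ in
$H$, and let $\langle\alpha\rangle$ be the constant term. For an invariant
subvariety of $\P W$ this gives the class of the affine cone, as one sees
by pulling back to $W\setminus0$. By \eqref{eq:leray},
\begin{equation}\label{eq:H}
\langle H\alpha\rangle=-c_N(W)\textstyle\int\alpha,
\end{equation}
where $\int$ is the push-forward to a point.

\subsection{Two relations}

Let $\Gamma\subset\P\on{End}(V)\times\P W$ be the closure of the graph of
$g\mapsto F\circ g$, $g\in G$, and let $\Y$ be its normalization. Then $G$
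is open in $\Y$, and $\p_C=\langle\Y\rangle$, whether or not $\Aut(C)$ is
finite. For a prime divisor $D\subset\Y\setminus G$, let $m_D$ and $n_D$
be the orders of vanishing of $F\circ g$ and $\det g$ along $D$. These are
invariant sections of $\mathcal{O}(dh-H)$ and
$\mathcal{O}(3h)\otimes\det V^\vee$, so on $\Y$ we have
\[dh-H=E:=\sum_Dm_D[D],\qquad 3h+e_1=\sum_Dn_D[D].\]

Write the first relation of \eqref{eq:leray} as $e_3^3+hR(h)=0$, where $R$
is monic of degree $8$. Multiply by $d$, substitute $dh=E+H$, and apply
\eqref{eq:H}. This gives
\begin{equation}\label{eq:I}\tag{I}
d\,e_3^3\,\p_C=c_N(W)-\langle R(h)E\rangle.
\end{equation}
If instead we eliminate $h$ between the two linear equivalences, and use
$\int[\Y]=0$, we get
\begin{equation}\label{eq:II}\tag{II}
d\,e_1\,\p_C=\sum_D(d\,n_D-3m_D)\langle D\rangle.
\end{equation}
It remains to find the divisors $D$.

\subsection{Weighted flags}

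\begin{defn}
A {\sl weighted flag} is a one-parameter subgroup which in some
coordinates is $\lambda(t)=\on{diag}(t^a,t^b,1)$, with $0\leq a\leq b$
coprime. We identify two of them if the lattices $\lambda(t)\C[[t]]^3$
agree. Thus $\lambda$ amounts to the pair $(a,b)$, the point $[0:0:1]$ if
$a>0$, and the line $y=0$ if $a<b$.

Write $F\circ\lambda(t)=t^{m_\lambda}F_\lambda+(\text{higher order})$ with
$F_\lambda\neq0$, and let $o_\lambda=\lim_{t\to0}\lambda(t)\in\Y$. We call
$\lambda$ {\sl full} if the orbit of $o_\lambda$ has dimension $7$. The
closure of this orbit is then denoted by $D_\lambda$.
\end{defn}

\begin{lem}\label{lem:full}
If $\lambda$ is full, then the stabilizer of $o_\lambda$ in $G$ is
$\lambda(\C^\times)$, and $D=D_\lambda$ has $m_D=m_\lambda$ and $n_D=a+b$.
Distinct full flags give distinct divisors.
\end{lem}

\begin{proof}
Let $U$ be the quotient of $\mathbb{A}^1\times G$ by
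$(t,g)\sim(ts^{-1},\lambda(s)g)$, $s\in\C^\times$. It is a line bundle
over $\lambda(\C^\times)\backslash G$. The formula
\[(t,g)\mapsto\bigl(\lambda(t)g,\ t^{-m_\lambda}F\circ\lambda(t)g\bigr)\]
defines a birational morphism $U\to\Gamma$, which lifts to $\Y$ because
$U$ is smooth. The lift identifies the complement of the zero section with
$G$, and maps the zero section onto the orbit of $o_\lambda$. It is
therefore quasi-finite, hence an open immersion by Zariski's main theorem.
The stabilizer and the two orders can now be read off on $U$.

If $D_{\lambda'}=D_\lambda$, the formal arc $\lambda'(t)$ lies in $U$, and
so lifts to $\mathbb{A}^1\times G$. Hence
$\lambda'(t)\in\lambda(t^r)\,G(\C[[t]])$ for some $r\geq1$. Comparing
elementary divisors gives $r=1$, so the lattices agree.
\end{proof}

\subsection{Limits of translates}

Let $S\subset\Gamma$ be the closure of the set of pairs $(g,F\circ g)$
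with $\det g=0$ and $F\circ g\neq0$. It is irreducible of dimension $7$,
and its image in $\P W$ consists of {\sl cones}, that is, unions of
concurrent lines. It has no dense orbit, since the image of $g$ is
constant along orbits. A divisor $D$ over $S$ has $m_D=0$.

At a point $p$, take coordinates with $p=[0:0:1]$ in which the line $x=0$
is not tangent to $C$. Puiseux's theorem gives
\begin{equation}\label{eq:puiseux}
F(x,y,1)=(\text{unit})\cdot\prod_i\bigl(y-\phi_i(x)\bigr),
\end{equation}
where the $\phi_i$ are fractional power series with exponents $\geq1$,
listed with multiplicity. Let $\Sigma$ be the finite set of singular
points of $C_{\on{red}}$ and flexes of its nonlinear components.

\begin{lem}\label{lem:limits}
Up to the action of $G$, every point $o\in\Y\setminus G$ is of one of the
following types.
\begin{enumerate}
\item It lies over $S$.
\item It is $o_\lambda$, where either $a=0$ and $y=0$ is a component of
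$C$, or $a>0$ and $y=0$ is tangent to $C$ at $[0:0:1]\in\Sigma$.
\item It lies over a pair $(g,F_0)$, where $g$ has kernel $z=0$ and image
$p\in C$, and
\[F_0=z^{d-2k}\prod_{i=1}^k(yz+x^2+\epsilon_iz^2),
\qquad k\geq1,\quad\epsilon_i\in\C.\]
Moreover, $k$ of the series $\phi_i$ at $p$ are nonlinear and agree up to
and including their first nonlinear term.
\end{enumerate}
\end{lem}

\begin{proof}
Write $o=\lim\gamma(t)$, where $\gamma$ is a matrix over $\C[[t]]$ with
$\det\gamma\neq0$ and $\gamma(0)\neq0$. We view $\gamma$ as a triple of
linear forms. Then $o$ lies over $(\gamma(0),F_0)$, where $F_0$ is the
leading coefficient of $F\circ\gamma$ with respect to $t$. Column
operations over $\C[[t]]$ only move $o$ within its orbit. We will use the
following observation.
\begin{itemize}
\item[$(*)$] If some variable occurs neither in $\gamma(0)$ nor in $F_0$,
then $o$ is of type (1).
\end{itemize}
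Indeed, setting that variable to zero in $\gamma$ gives an arc of singular
matrices with the same $\gamma(0)$ and the same $F_0$. Assume from now on
that $o$ is not of type (1).

\smallskip\noindent{\bf Rank $2$.}
Suppose that the image of $\gamma(0)$ is the line $y=0$. Column operations
give $\gamma=(x,\ \eta z+\sigma x+t^by,\ z)$. By $(*)$, $F_0$ involves
$y$. This forces $y$ to divide $F$, and $t^b$ to divide $\eta$ and
$\sigma$. Further column operations give $\gamma=(x,t^by,z)$, which is of
type (2).

\smallskip\noindent{\bf Rank $1$.}
Let $p$ be the image of $\gamma(0)$, and take coordinates as in
\eqref{eq:puiseux}. Column operations give
\[\gamma=(\xi z+t^ax,\ \eta z+\sigma x+t^by,\ z),\qquad
\xi,\eta,\sigma\in t\C[[t]],\quad a,b>0,\]
where either $\xi=0$ or $\ord\xi<a$. Up to a scalar, $F_0(x,y,1)$ is the
product of the leading coefficients of the fractional series in $t$
\[f_i=t^by+\eta+\sigma x-\phi_i(\xi+t^ax).\]
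By $(*)$, one of these leading coefficients involves $y$, say that of
$f_1$. Hence $\ord f_1=b$.

{\sl Suppose that $\xi=0$.} Let $sx$ be the linear term of $\phi_1$. The
coefficients of $1$ and $x$ in $f_1$ are $\eta$ and $\sigma-st^a$, so both
are divisible by $t^b$. After column operations and a change of
coordinates making $s=0$, we have $\gamma=(t^ax,t^by,z)$. If $b<a$, then
$x$ does not occur in $F_0$, contrary to $(*)$. So $a\leq b$, and $o$ is
of type (2) if $p\in\Sigma$. If $p\notin\Sigma$, the $\phi_i$ are all
equal, and are zero or of order $2$. After rescaling, $F_0(x,y,1)$ is a
power of $y$, of $x^2$, or of $y+x^2$. By $(*)$ it is the last, and $o$ is
of type (3).

{\sl Suppose that $\nu:=\ord\xi<a$.} For any nonzero fractional Laurent
series $\psi$, the binomial expansion shows that $\psi(\xi+t^ax)$ has
order $\nu\ord\psi$, and that its leading coefficient is a {\sl constant}.
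We apply this to
\[\partial_x^2f_1=-t^{2a}\phi_1''(\xi+t^ax)\qquad\text{and}\qquad
f_i-f_1=(\phi_1-\phi_i)(\xi+t^ax).\]
The first equation shows that the leading coefficient of $f_1$ is $y+q(x)$
with $\deg q\leq2$. The second shows that the leading coefficient of $f_i$
is a constant if $\ord(f_i-f_1)<b$, and has the form $y+q(x)+\epsilon_i$
otherwise. Let the latter happen for $i=1,\dots,k$. Column operations
reduce $q$ to $0$ or $x^2$, and $(*)$ excludes $0$. So $F_0$ is as in (3).
Finally, if $r$ is the first nonlinear exponent of $\phi_1$, the first
equation gives $b=2a+(r-2)\nu>r\nu$. Hence
$\ord(\phi_i-\phi_1)\geq b/\nu>r$ for $i\leq k$.
\end{proof}

\begin{cor}\label{cor:divisors}
Every prime divisor in $\Y\setminus G$ lies over $S$, or is some
$D_\lambda$, or contains a dense set of points of type \textup{(3)}.
\end{cor}

\begin{proof}
The points of type (2) form countably many orbits. In a complex variety,
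the complement of countably many proper subvarieties is dense.
\end{proof}

\subsection{Reading off the flags}\label{sec:flags}

If $\lambda$ is full, then $F_\lambda$ is not a monomial, since the
diagonal torus would then fix $(\lambda(0),F_\lambda)$. Nor does
$o_\lambda$ lie over $S$. This leaves three possibilities:
\begin{itemize}
\item $(a,b)=(0,1)$, and the line is a component of $C$;
\item $(a,b)=(1,1)$, and $C$ has at least three tangent lines at the
point;
\item $0<a<b$, the line is tangent to $C$ at the point, and $(a,b)$ is
normal to an edge of the Newton polygon of $F(x,y,1)$.
\end{itemize}
At a smooth point of contact $2$ we get $F_\lambda=z^{d-2}(yz+x^2)$. This
flag is not full, because a conic with a tangent line has only $6$
parameters. At the other smooth points, nodes and cusps that we will meet,
the candidates are as follows, up to rescaling the coordinates.
\[
\begin{array}{l|c|c|l}
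&(a,b)&m_\lambda&F_\lambda\\\hline
\text{smooth point of contact }k\geq3&(1,k)&k&z^{d-k}(yz^{k-1}+x^k)\\
\text{branch of contact $2$ at a node}&(1,2)&3&z^{d-3}x(yz+x^2)\\
\text{cusp}&(2,3)&6&z^{d-3}(y^2z+x^3)
\end{array}
\]
A linear branch at a node gives no candidate with $a>0$.

\section{Orbit classes of special curves}\label{sec:special}

Let $B$ be the stabilizer of the flag
$\langle z\rangle\subset\langle z,x\rangle\subset V^\vee$. Let
$M\subset W$ be a $B$-stable subvariety, with torus-equivariant class
$[M]$. By localization on the flag variety, the proper map
$GL(V)\times_BM\to W$ pushes the fundamental class forward to
\[\partial[M]:=\sum_{\text{permutations of }u,v,w}
\frac{[M]}{(u-w)(v-w)(v-u)}.\]
Suppose that the general member of $M$ is projectively equivalent to $C$,
and that the flag can be recovered from it. Then the map is birational
onto $\Orb(C)$, so $[\Orb(C)]=\partial[M]$. If $M$ is spanned by
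monomials, $[M]$ is the product of the weights of the missing monomials.

In this section the cubic in $\Cf$ has $j=0$, so that $\#\Aut(\Cf)=6$. The
automorphism group $S_3$ of a nodal cubic is transitive on the three
flexes and on the two branches, so $\#\Aut(C_{AN})=2$ and
$\#\Aut(C_{BN})=3$.

\begin{prop}\label{prop:cubics}
For every $d\geq4$ we have $\p_{\Cf}=\p_{C_{AN}}+2\p_{C_{BN}}$.
\end{prop}

\begin{proof}
Let $L\subset W$ be the $7$-dimensional space of forms
\[z^{d-3}\bigl(\alpha y^2z+yz\,\ell(x,z)+f(x,z)\bigr),\]
with $\ell$ linear and $f=\beta x^3+\cdots$ cubic. Let
$\chi_\alpha,\chi_\beta,\chi$ be the weights of $y^2z^{d-2}$,
$x^3z^{d-3}$, $xyz^{d-2}$. Put
$\rho=z\ell^2-4\alpha f=\sum\rho_ix^{3-i}z^i$. Where $\alpha\neq0$, we may
use $(\alpha,\ell,\rho)$ as coordinates on $L$, and the cubic is
$z(2\alpha y+\ell)^2=\rho$. The weights of the $\rho_i$ form an arithmetic
progression beginning $\chi_\alpha+\chi_\beta,\ 2\chi$. We consider four
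divisors in $L$.

The general member of $\alpha=0$ is $C_{BN}$. The divisor $\beta=0$
consists of conics plus a multiple line. These sweep out only $8$
dimensions in $W$, so $\partial(\chi_\beta[L])=0$. The divisor
$\rho_1^2=3\rho_0\rho_2$ is reduced and irreducible, with general member
$\Cf$. Hence
\begin{equation}\label{eq:BNflex}
\p_{C_{BN}}=3\,\partial(\chi_\alpha[L]),\qquad
\p_{\Cf}=6\,\partial(4\chi[L]).
\end{equation}
Finally, $\on{disc}(\rho)$ has weight $12\chi-2\chi_\alpha-2\chi_\beta$.
Where $\alpha\neq0$, it cuts out a reduced irreducible divisor with
general member $C_{AN}$. It vanishes to order exactly $1$ along
$\alpha=0$, because a general $z\ell^2$ is a smooth point of the
discriminant hypersurface and $f$ is arbitrary. Therefore
\[\p_{C_{AN}}=2\,\partial\bigl((12\chi-3\chi_\alpha-2\chi_\beta)[L]\bigr)
=\p_{\Cf}-2\p_{C_{BN}}.\qedhere\]
\end{proof}

Now let $d=4$, and put
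\[\Pi=(e_1+u)(e_1+v)(e_1+w)=2e_1^3+e_1e_2+e_3.\]
Two quartics with one-dimensional stabilizer will occur in the boundary.
They are $C_{E_7}:z(yz^2+x^3)=0$, and the union $C_{\on{fan}}$ of three
concurrent lines and a general line.

\begin{prop}\label{prop:explicit}
The classes of $C_{E_6}$, $\Cf$, $C_{D_6}$ and $C_{AN}$ are those of
Figure~\ref{table}, and
\begin{align*}
[\Orb(C_{E_7})]&=64\,e_1\Pi\,(9e_1^3+12e_1e_2-11e_3),\\
[\Orb(C_{\on{fan}})]&=64\,e_1(18e_1^6+33e_1^4e_2+12e_1^2e_2^2
+131e_1^3e_3+153e_1e_2e_3-147e_3^2).
\end{align*}
\end{prop}

\begin{proof}
For a polynomial in one root $s\in\{u,v,w\}$ with symmetric coefficients,
let $I$ denote the coefficient of $s^2$ after reduction by
$s^3=e_1s^2-e_2s+e_3$. This is integration over a projective plane. By
Lagrange interpolation, $\partial$ is the divided difference in $u,w$
followed by $I$ in $v$. It is also the divided difference in $v,u$
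followed by $I$ in $w$.

For $C_{E_6}$ take
$M=\langle yz^3\rangle\oplus\on{Sym}^4\langle x,z\rangle$. Its general
member is the graph of a quartic polynomial. An affine change of
coordinates takes this to $y=x^4+x^2$, whose only nontrivial automorphism
is $x\mapsto-x$. For $C_{E_7}$ take the hyperplane in $M$ which omits
$x^4$. In both cases the flag is the singular point with its tangent line.
The two classes are $[M]=16\Pi\,(3u+v)P$ and $4u[M]$, where
\begin{gather*}
P=v(u+v)(w+v)(u+3v)(w+3v)=v(v^2+e_2)(7v^2+2e_1v+e_2),\\
I(P)=9e_1^3-6e_1e_2+7e_3,\qquad I(vP)=e_1(9e_1^3-15e_1e_2+16e_3).
\end{gather*}
The divided differences of $3u+v$ and $u(3u+v)$ are $3$ and $3e_1-2v$.
Thus $\p_{C_{E_6}}=96\Pi\,I(P)$ and
$[\Orb(C_{E_7})]=64\Pi\,I((3e_1-2v)P)$, as claimed.

The remaining curves lie in the space of multiples of $z$, whose class is
\[A=\prod_{i=0}^4(iu+(4-i)v)
=32(e_2-e_1w+w^2)(e_1-w)(3e_1^2+4e_2-10e_1w+7w^2).\]
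Using $w(e_2-e_1w+w^2)=e_3$, we find
\[I(A)=32(3e_1^3+4e_1e_2-7e_3),\quad I(wA)=320e_1e_3,\quad
I(w^2A)=96e_3(e_2-e_1^2).\]
Since $[L]=A(e_1+u)(e_1+v)(3v+w)$, $\chi=e_1+w$ and $\chi_\alpha=2v+2w$,
equation \eqref{eq:BNflex} becomes
\[\p_{\Cf}=72\Pi\,I(A),\qquad
\p_{C_{D_6}}=6\Pi\,I(A)+12e_1I\bigl((2e_1^2+e_2-2e_1w+w^2)A\bigr).\]
These are the stated values, and Proposition~\ref{prop:cubics} gives
$\p_{C_{AN}}$.

Integrating over the position of the vertex, the cones in
$\on{Sym}^3V^\vee$ have class
\[I\bigl(3e_1v(2v+u)(2v+w)(v+2u)(v+2w)\bigr)=3e_1(4e_1^3+2e_1e_2+9e_3).\]
Multiplying cubics by $z$ has the effect of adding $w/3$ to each of
$u,v,w$, which turns this class into
\[K=e_1(12e_1^3+6e_1e_2+102e_3)+(52e_1^3-54e_1e_2+42e_3)w+160e_1^2w^2.\]
Integrating over the position of the fourth line gives
$[\Orb(C_{\on{fan}})]=I(KA)$, which is the stated value.
\end{proof}

\section{Relation I: Nodes, cusps and hyperflexes}\label{sec:I}

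\subsection{Framework}

Call $C$ {\sl nondegenerate} if each of its points has coordinates as in
\eqref{eq:puiseux} in which no two nonlinear $\phi_i$ agree up to and
including their first nonlinear term. The condition holds at smooth
points, nodes and cusps. It is unaffected by adding lines, with any
multiplicities.

\begin{prop}\label{prop:local}
Fix $d$. If $C$ is nondegenerate and its nonlinear components have total
degree $d'$, then
\[\p_C=\theta_0+d'\theta_1+\sum_\lambda\theta(\lambda).\]
Here $\theta_0,\theta_1,\theta(\lambda)$ are rational functions of the
$e_i$. The first two are independent of $C$. The term $\theta(\lambda)$
depends only on $(a,b)$ and the polynomial $F_\lambda(x,y,z)$, and is zero
unless $\lambda$ is full.
\end{prop}

\begin{proof}
By \eqref{eq:I}, it suffices to decompose in this way the push-forward of
$E$ to $\P\on{End}(V)\times\P W$. By Lemma~\ref{lem:full}, the term
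$m_\lambda[D_\lambda]$ contributes the orbit closure of
$(\lambda(0),F_\lambda)$, multiplied by $m_\lambda$ and by the index of
$\lambda(\C^\times)$ in the stabilizer of that pair. Moving $C$ and
$\lambda$ by a projective transformation changes this cycle only by
post-composition on the first factor, which preserves its class. This
gives $\theta(\lambda)$.

Identify a matrix of rank $1$ with its image and its kernel. Let
$Z\subset\P V^\vee\times\P W$ be the $6$-dimensional orbit closure of
$\bigl(z,\ z^{d-2}(yz+x^2)\bigr)$. Nondegeneracy forces $k=1$ in
Lemma~\ref{lem:limits}(3). So by Corollary~\ref{cor:divisors}, every other
component of $E$ maps onto $C'\times Z$ for some nonlinear component $C'$
of $C$. The group acts trivially on the image of a matrix, so the class of
$C'\times Z$ is $\deg C'$ times a fixed class. It remains to show that
$C'\times Z$ always occurs with the same multiplicity.

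The push-forward of $E$ is the cycle of the exceptional divisor of
$\Gamma$, which is the blow-up of $\P\on{End}(V)$ along the ideal of
coefficients of $F\circ g$. Let $[0:0:1]$ be a general point of $C'$.
There $C$ is reduced, with local equation $y=\phi(x)$, and
$\phi''(0)\neq0$. The matrices near $(0,0,z)$ are uniquely of the form
\[(\xi_0z+\xi_1x+\xi_2y,\ \eta_0z+\eta_1x+\eta_2y,\ z),\]
followed by a substitution $z\mapsto z+\zeta_1x+\zeta_2y$. That
substitution does not change the ideal of coefficients, and neither does
the unit in \eqref{eq:puiseux}. By Taylor's formula the ideal is
\[\bigl(\eta_0-\phi(\xi_0),\ \eta_1-\phi'(\xi_0)\xi_1,\
\eta_2-\phi'(\xi_0)\xi_2\bigr)+(\xi_1,\xi_2)^2.\]
Up to an analytic change of coordinates, this is independent of $C$. No
$D_\lambda$ meets the part of $\Y$ over a small neighborhood of our
matrix, since the point is general. So $C'\times Z$ is the only component
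of the exceptional divisor there, and its multiplicity is a universal
constant (namely $2$).
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Let $\theta_{\on{fl}}$, $\theta_{\on{hyp}}$, $\theta_{\on{br}}$ and
$\theta_{\on{cu}}$ be the terms attached by \S\ref{sec:flags} to an
ordinary flex, a point of contact $4$, a branch of an ordinary node, and a
cusp. The curve $C$ contains no line, because its nodes are ordinary. By
Pl\"ucker's formula it has $3d(d-2)-6\delta-8\kappa-2n$ ordinary flexes.
Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:defect}
\p_C=\p_{\on{gen}}-\delta(6\theta_{\on{fl}}-2\theta_{\on{br}})
-\kappa(8\theta_{\on{fl}}-\theta_{\on{cu}})
-n(2\theta_{\on{fl}}-\theta_{\on{hyp}}),
\end{equation}
where $\p_{\on{gen}}=\theta_0+d\theta_1+3d(d-2)\theta_{\on{fl}}$. We
identify the three brackets by applying the same proposition to model
curves.

First take the nondegenerate curves
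\[z^{d-3}(y^2z-x^3-\tau_1xz^2-\tau_2z^3)=0.\]
The line $z=0$, and its points other than $[0:1:0]$, give only monomials
$F_\lambda$. At $[0:1:0]$ there is one tangent line and one edge, whose
form $z^{d-3}(y^2z-x^3)$ is independent of $\tau_1,\tau_2$. So the class
is a fixed quantity $\Theta$ plus the terms from the affine plane
$z\neq0$. In that plane a smooth cubic has eight flexes, a nodal cubic has
two flexes and an ordinary node, and the cuspidal cubic has only its cusp.
The last curve has infinite stabilizer. Thus
\[\p_{\Cf}=\Theta+8\theta_{\on{fl}},\qquad
\p_{C_{AN}}=\Theta+2\theta_{\on{fl}}+2\theta_{\on{br}},\qquad
0=\Theta+\theta_{\on{cu}}.\]
In particular $\p_{\Cf}$ is independent of $j$. Subtracting, and using
Proposition~\ref{prop:cubics}, we get
\[8\theta_{\on{fl}}-\theta_{\on{cu}}=\p_{\Cf},\qquad
6\theta_{\on{fl}}-2\theta_{\on{br}}=\p_{\Cf}-\p_{C_{AN}}=2\p_{C_{BN}}.\]

Next take the curves $z^{d-4}(yz^3+x^4+\tau x^2z^2)=0$. They are
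nondegenerate, since the three nonlinear series at $[0:1:0]$ begin with
distinct multiples of $x^{4/3}$. The only candidate on $z=0$ has the form
$z^{d-4}(yz^3+x^4)$, independent of $\tau$. For $\tau=1$ we have
$C_{E_6}$, with two ordinary flexes in the affine plane. For $\tau=0$
there is instead one point of contact $4$, and the stabilizer is infinite.
Hence $2\theta_{\on{fl}}-\theta_{\on{hyp}}=\p_{C_{E_6}}$. Substituting in
\eqref{eq:defect} proves the theorem. \qed

\section{Relation II: Plane quartics}

\subsection{A formula for every quartic}

\begin{prop}\label{prop:quartic}
For every plane quartic $C$,
\[\p_C=\sum_{\lambda\text{ full}}
\frac{4(a+b)-3m_\lambda}{4e_1}\,\langle D_\lambda\rangle.\]
Here $\langle D_\lambda\rangle$ is $[\Orb(F_\lambda)]$ times the index of
$\lambda(\C^\times)$ in $\Aut(F_\lambda)$, or zero if that index is
infinite.
\end{prop}

\begin{proof}
By \eqref{eq:II} and Lemma~\ref{lem:full}, we must show that the other
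divisors $D$ in Corollary~\ref{cor:divisors} contribute nothing. Quartic
cones form a $6$-dimensional family in $\P W$, and so do the translates of
$z^2(yz+x^2)$. Hence $\langle D\rangle=0$ unless $D$ contains a point $o$
of type (3) with $k=2$. In that case we claim that $4n_D=3m_D$.

Let $J$ be the cubic invariant of ternary quartics, given by the trilinear
form $(\ell_1^4,\ell_2^4,\ell_3^4)\mapsto\det(\ell_1,\ell_2,\ell_3)^4$. It
satisfies $J(F\circ g)=(\det g)^4J(F)$. It is nonzero on a smooth double
conic, because $(x^2+y^2+z^2)^2$ is a positive multiple of the average of
$\ell^4$ over real unit linear forms $\ell$. The unimodular substitution
$(x,y/t,tz)$, with $t\to0$, shows that $J(F_0)=J((yz+x^2)^2)\neq0$. Near
$o$, write $F\circ g=s\widetilde F$, where $s$ is a function and
$\widetilde F$ is nowhere zero. Then $J(\widetilde F)$ is a unit at $o$,
and $s^3J(\widetilde F)=(\det g)^4J(F)$. Taking orders along $D$ proves
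the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quartic}}

An ordinary flex has $(a,b,m_\lambda)=(1,3,3)$. Its limit is $C_{E_7}$,
whose stabilizer is that of a cuspidal cubic, namely $\lambda(\C^\times)$.
By Proposition~\ref{prop:explicit} it contributes
\[\Phi=\frac{7}{4e_1}[\Orb(C_{E_7})]=112\,\Pi\,(9e_1^3+12e_1e_2-11e_3).\]
Therefore $\p_{\on{gen}}=24\Phi$.

The curve $C_{A_6}$ meets $z=0$ only at $[0:1:0]$, where its equation is
$(x^2+z)^2+xz^3=0$. The one candidate there has $(a,b,m_\lambda)=(1,2,4)$,
so its coefficient is zero. The affine part of the curve is smooth, with
parametrization $(x,y)=(-s^2,s-s^4)$. Since $x'y''-x''y'=16s^3+2$ has
three simple roots, $\p_{C_{A_6}}=3\Phi$. Hence
\[\p_{\on{gen}}=8\p_{C_{A_6}}.\]
Together with Theorem~\ref{thm:all} and Proposition~\ref{prop:explicit},
this proves the first six rows of Figure~\ref{table}.

For the last four rows we need three more contributions. Let $\Psi$ be
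that of a branch of contact $2$ at a node. Comparing $\Cf$ with $C_{AN}$
as in Section~\ref{sec:I} gives $2\p_{C_{D_6}}=6\Phi-2\Psi$, so
$\Psi=3\Phi-\p_{C_{D_6}}$. A line in $C$ meeting the residual cubic in
three distinct points has $(a,b,m_\lambda)=(0,1,1)$. A triple point with
three distinct tangents has $(a,b,m_\lambda)=(1,1,3)$. In both cases the
limit is $C_{\on{fan}}$ and
$\Aut(F_\lambda)/\lambda(\C^\times)\cong S_3$. They therefore contribute
$\Lambda$ and $-\Lambda$ respectively, where
\[\Lambda=\frac{6}{4e_1}[\Orb(C_{\on{fan}})].\]

Each branch at the triple point of $C_{D_4}$ has contact $2$ by B\'ezout's
theorem. It gives $(a,b,m_\lambda)=(1,2,4)$ and contributes zero. The
flexes of this rational quartic are the six zeros of the Wronskian of its
parametrization. These are simple in general, because the example
$[1+s^3:s+s^4:s^2]$ has Wronskian $2(s^6-7s^3+1)$. Adding up
contributions, we find
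\begin{align*}
\p_Q&=4\Lambda, & \p_{\text{conic and two lines}}&=4\Psi+2\Lambda,\\
\p_{C_{D_4}}&=6\Phi-\Lambda, &
\p_{\text{cubic and line}}&=9\Phi+3\Psi+\Lambda.
\end{align*}
These are the remaining rows. \qed

\begin{rmk}
Let $C$ be an irreducible quartic without hyperflexes whose only
singularity is of type $A_k$, with $3\leq k\leq6$. The singular point again
has $(a,b,m_\lambda)=(1,2,4)$, and Pl\"ucker's formula gives $21-3k$
flexes. So $\p_C=(7-k)\p_{C_{A_6}}$, as in \cite[\S7]{LPT}.
\end{rmk}

\begin{rmk}\label{rmk:check}
The predegree of a quartic is the value of $\p_C$ at $u=v=w=\frac14$
\cite[Theorem~6.1]{FNR05}. The values of $\Phi$, $\Psi$ and $\Lambda$ are
$595$, $861$ and $630$. We recover the number $24\cdot595=14280$ of
\cite{AF93}.

For a conic and two lines we get $4704$, whereas the entry
$\p_Q+2\p_{C_{D_4}}$ in \cite{LPT} gives $8400$. Here is a direct count.
Let $q^*$ be the adjugate of a conic $q$. The orbit closure of a general
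triple $(q,\ell_1,\ell_2)\in\P^5\times\P^2\times\P^2$ is a hypersurface
\[q^*(\ell_1,\ell_2)^2=\tau\,q^*(\ell_1,\ell_1)\,q^*(\ell_2,\ell_2)\]
of multidegree $(4,2,2)$, and the stabilizer of the triple has order $2$.
The predegree is therefore
\[2\left(4\cdot\frac{8!}{4!\,2!\,2!}
+2\cdot2\cdot\frac{8!}{5!\,1!\,2!}\right)=4704.\]
In terms of degenerations, each node where a line meets a nonlinear branch
produces a copy of $C_{D_6}$. These copies are not counted in
\cite[\S4]{LPT}.
\end{rmk}

\end{document}
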